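\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\usepackage[T1]{fontenc}
\usepackage[margin=1.25in]{geometry}

\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\Rist}{\mathrm{Rist}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\SX}{\mathcal{S}_X}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Choice functions, free boundaries\\ and piecewise strongly proximal actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Caprace, Le Boudec and Matte Bon proved that a totally disconnected locally compact group with a faithful, piecewise minimal-strongly-proximal action on a totally disconnected compact space $X$ has no relatively amenable confined subgroup. We give a short proof by exhibiting a topologically free boundary. Its points are the coherent ways of choosing a point in every non-empty clopen subset of $X$, and any well-ordering of $X$ provides such a choice with trivial stabilizer. For the Neretin groups this boundary is metrizable. A second short argument recovers the extension of the theorem to subgroups that preserve measures only locally.
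\end{abstract}

\section{Introduction}

Consider a locally compact group $G$ acting continuously on a compact space $Y$. The action is \textbf{strongly proximal} if every orbit closure in the space $\Prob(Y)$ of probability measures contains a Dirac mass. If it is also minimal, then $Y$ is a \textbf{$G$-boundary}. We call a boundary \textbf{topologically free} if one of its points, and hence a dense set of them, has trivial stabilizer. All $G$-boundaries are factors of a universal one, the \textbf{Furstenberg boundary} $\partial_F G$ (see \cite{Glasner}).

A closed subgroup $H\le G$ is \textbf{relatively amenable} if every non-empty compact $G$-space carries an $H$-invariant probability measure \cite{CM}. It is \textbf{confined} if no net of conjugates of $H$ converges to $\{e\}$ in the Chabauty space $\Sub(G)$. For a discrete group, freeness of the action on $\partial_F G$ and absence of amenable confined subgroups are both equivalent to $C^*$-simplicity \cite{KK,Kennedy}. Non-discrete groups with these two properties are harder to find. Caprace, Le Boudec and Matte Bon obtained a criterion that applies to the Neretin groups, and the purpose of this note is to simplify its proof.

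Let $X$ be a totally disconnected compact $G$-space. The \textbf{rigid stabilizer} $\Rist_G(\alpha)$ of a set $\alpha\subseteq X$ consists of the elements of $G$ that fix every point outside $\alpha$. The action is \textbf{piecewise minimal-strongly-proximal} if every non-empty clopen set $\alpha$ is a $\Rist_G(\alpha)$-boundary.

\begin{thm}[{\cite[Th.~1.3]{CLM}}]\label{thm:main}
Let $G$ be a totally disconnected locally compact group with a continuous, faithful and piecewise minimal-strongly-proximal action on a totally disconnected compact space $X$. Then no relatively amenable closed subgroup of $G$ is confined, and the action of $G$ on $\partial_F G$ is free.
\end{thm}

The discrete case goes back to \cite[Cor.~3.6]{LBMB}. The proof in \cite{CLM} argues by contradiction in $\Sub(G)$. It bounds the number of finite orbits of a confined subgroup, and then studies a commensurated subgroup of the stabilizer of a finite set, using the commutator lemma for normal subgroups and the structure theory of topological FC-centers due to Usakov and Wu--Yu. We need none of these steps, because the boundary whose existence the theorem predicts can be written down.

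\begin{thm}\label{thm:boundary}
Let $G$ and $X$ be as in Theorem~\ref{thm:main}. Let $\Phi$ be the space of maps $c$ that assign to each non-empty clopen set $\alpha\subseteq X$ a point $c(\alpha)\in\alpha$, in such a way that
\begin{equation}\label{eq:coherent}
c(\beta)\in\alpha\subseteq\beta \quad\Longrightarrow\quad c(\alpha)=c(\beta).
\end{equation}
With the topology of pointwise convergence, $\Phi$ is a topologically free $G$-boundary.
\end{thm}

Each of the two hypotheses on the action is used once. Faithfulness shows that, for any well-ordering of $X$, the map $\alpha\mapsto\min\alpha$ has trivial stabilizer. The piecewise hypothesis allows one to contract a measure on $\Phi$ by treating the blocks of a clopen partition one after the other.

The space $\Phi$ is not new. It is a model of Uspenskij's space of maximal chains of closed subsets of $X$ \cite{Usp}, the point $c(\alpha)$ being the one where the chain first meets $\alpha$ (we will not use this identification). For the full homeomorphism group of the Cantor set, Glasner and Weiss identified the space of chains with the universal minimal flow \cite{GW}. Our block-by-block contraction is a version for measures of the argument by which Glasner and Gutman show that $\mathrm{Homeo}(X)$ acts proximally on chains when $X$ is h-homogeneous \cite[\S3.2]{GG}. See also \cite{Gutman} for strong proximality on chains of continua in manifolds. What we add is that the piecewise hypothesis suffices for this contraction, and that the resulting boundary has a point with trivial stabilizer, whatever the topology of $G$.

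In \cite{CLM}, non-confinement is in fact obtained for a class larger than that of relatively amenable subgroups. Write $\SX$ for the set of closed subgroups $H\le G$ such that every non-empty clopen set $\alpha\subseteq X$ carries a probability measure invariant under the setwise stabilizer $\Stab_H(\alpha)$. This refinement is not needed for Theorem~\ref{thm:main}, but it too has a short proof.

\begin{thm}[{\cite[Th.~3.3]{CLM}}]\label{thm:SX}
Let $G$ and $X$ be as in Theorem~\ref{thm:main}. Then $\SX$ contains no confined subgroup.
\end{thm}

Theorems~\ref{thm:main} and~\ref{thm:boundary} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:SX} is proved independently in Section~\ref{sec:SX}. No countability assumption is made on $G$ or $X$. The arguments start from the definitions, with one exception: exactly as in \cite{CLM}, the passage from a topologically free boundary to freeness on $\partial_F G$ is a general theorem of Le Boudec and Tsankov. Section~\ref{sec:Neretin} spells out the case of the Neretin groups.

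\section{Preliminaries}

Compact spaces are Hausdorff and measures are Radon. If $Y$ is a compact $G$-space, then so is $\Prob(Y)$ with the weak$^*$ topology.

The Chabauty topology on the set $\Sub(G)$ of closed subgroups is generated by the sets $\{H : H\cap O\neq\varnothing\}$ with $O\subseteq G$ open, and $\{H : H\cap Q=\varnothing\}$ with $Q\subseteq G$ compact. It makes $\Sub(G)$ a compact $G$-space under conjugation. If $H_i\to H$, then every element of $H$ is, along a subnet, a limit of elements $h_i\in H_i$. This gives the usual \textbf{semi-continuity of stabilizers}: if $H_i\to H$, if $y_i\to y$ in a compact $G$-space, and if $H_i$ fixes $y_i$ for all $i$, then $H$ fixes $y$. On the Furstenberg boundary more is true.

\begin{thm}[{\cite[Cor.~1.3]{LBT}}]\label{thm:LBT}
For any locally compact group $G$, the map $\partial_F G\to\Sub(G)$, $z\mapsto G_z$, is continuous.
\end{thm}

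From now on $G$ and $X$ are as in Theorem~\ref{thm:main}, and $\CC$ is the set of non-empty clopen subsets of $X$. Since each $\alpha\in\CC$ is compact and open, the subgroup $\Stab_G(\alpha)$ is open. Thus the map $g\mapsto g\alpha$ is locally constant on $G$. The piecewise hypothesis will be used in the following form.

\begin{lem}\label{lem:push}
Let $\alpha\subseteq\beta$ be members of $\CC$, let $\nu$ be a finite positive measure on $X$, and let $\varepsilon>0$. There is $g\in\Rist_G(\beta)$ with $(g\nu)(\beta\setminus\alpha)<\varepsilon$.
\end{lem}

\begin{proof}
If $\nu(\beta)=0$, take $g=e$. Otherwise, restricting and rescaling, we may assume that $\nu\in\Prob(\beta)$. The closure of $\Rist_G(\beta)\nu$ contains one Dirac mass by strong proximality, hence all Dirac masses on $\beta$ by minimality. Take $g\nu$ close to $\delta_x$ for some $x\in\alpha$.
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:main}

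The group $G$ acts on the compact space $\prod_{\alpha\in\CC}\alpha$ of all choice functions by
\[
(gc)(\alpha)=g\cdot c(g^{-1}\alpha).
\]
This action is jointly continuous, because $g\mapsto g^{-1}\alpha$ is locally constant. For each pair $\alpha\subseteq\beta$, condition \eqref{eq:coherent} says that $c(\beta)\in\beta\setminus\alpha$ or $c(\alpha)=c(\beta)$, which is a closed condition on $c$. So the invariant subset $\Phi$ is a compact $G$-space.

\begin{lem}\label{lem:free}
There is a point $c_0\in\Phi$ with trivial stabilizer in $G$.
\end{lem}

\begin{proof}
Well-order $X$ and set $c_0(\alpha)=\min\alpha$. Then $c_0$ satisfies \eqref{eq:coherent}. Let $g\ne e$. The set $W$ of points moved by $g$ is open, $g$-invariant and, by faithfulness, non-empty. Let $x=\min W$, and take a clopen set $\alpha\subseteq W$ containing $x$ and $g^{-1}x$. Both $\alpha$ and $g\alpha$ are subsets of $W$ that contain $x$, so $c_0(\alpha)=c_0(g\alpha)=x$. Hence $(gc_0)(g\alpha)=gx\neq x=c_0(g\alpha)$.
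\end{proof}

\begin{prop}\label{prop:contract}
For all $\mu\in\Prob(\Phi)$ and $c\in\Phi$, the closure of $G\mu$ contains $\delta_c$.
\end{prop}

\begin{proof}
Given an open neighbourhood $V$ of $c$ and $\varepsilon>0$, we must find $g\in G$ with $(g\mu)(V)>1-\varepsilon$. Shrinking $V$, we may assume that it is defined by finitely many conditions of the form $c'(\alpha)\in\gamma$, with $\alpha,\gamma\in\CC$. Take a finite clopen partition of $X$ such that all these sets $\alpha$ and $\gamma$ are unions of blocks. List the blocks $\alpha_1,\dots,\alpha_n$ in the order in which $c$ chooses them: starting from $\beta_1=X$, let $\alpha_i$ be the block containing $c(\beta_i)$, and put $\beta_{i+1}=\beta_i\setminus\alpha_i$. Then $c$ belongs to each of the clopen sets
\[
V_i=\{c'\in\Phi : c'(\beta_i)\in\alpha_i\},\qquad 1\le i\le n.
\]

We claim that $V_1\cap\dots\cap V_n\subseteq V$. Let $\alpha$ be a non-empty union of blocks, and let $i$ be the least index with $\alpha_i\subseteq\alpha$. Then $\alpha_i\subseteq\alpha\subseteq\beta_i$, so \eqref{eq:coherent} gives $c'(\alpha)=c'(\beta_i)\in\alpha_i$ for all $c'\in V_i$. Thus for $c'\in V_1\cap\dots\cap V_n$ the points $c'(\alpha)$ and $c(\alpha)$ lie in the same block, which proves the claim.

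The group $\Rist_G(\beta_i)$ commutes with the evaluation map $\Phi\to\beta_i$, $c'\mapsto c'(\beta_i)$. Put $\mu_0=\mu$. For $i=1,\dots,n$ in turn, apply Lemma~\ref{lem:push} to the image of $\mu_{i-1}$ under this map. We obtain $g_i\in\Rist_G(\beta_i)$ such that $\mu_i=g_i\mu_{i-1}$ satisfies
\[
\mu_i(V_i)>1-\varepsilon/n.
\]
If $j<i$, then $\beta_i\subseteq\beta_j\setminus\alpha_j$. So $g_i$ preserves both $\beta_j$ and $\alpha_j$, and therefore $g_iV_j=V_j$. It follows that $\mu_n(V_j)=\mu_j(V_j)>1-\varepsilon/n$ for every $j$. By the claim, the measure $\mu_n=g_n\cdots g_1\mu$ satisfies $\mu_n(V)>1-\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:boundary} and~\ref{thm:main}]
Proposition~\ref{prop:contract} shows that the action on $\Phi$ is strongly proximal and, when applied to Dirac masses, that it is minimal. With Lemma~\ref{lem:free}, this proves Theorem~\ref{thm:boundary}.

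A relatively amenable closed subgroup $H$ fixes some $\mu\in\Prob(\Phi)$. Choose a net $(g_i)$ with $g_i\mu\to\delta_{c_0}$, and pass to a subnet along which $g_iHg_i^{-1}$ converges. By semi-continuity the limit fixes $\delta_{c_0}$, so it is trivial. Hence $H$ is not confined.

Finally, a preimage of $c_0$ under the factor map $\partial_F G\to\Phi$ has trivial stabilizer, as do all the points of its dense orbit. By Theorem~\ref{thm:LBT}, every point of $\partial_F G$ has trivial stabilizer.
\end{proof}

\section{The proof of Theorem~\ref{thm:SX}}\label{sec:SX}

A subgroup in $\SX$ does not come with an invariant measure on $\Phi$, so here we work on $X$. As in \cite{CLM}, the plan is to create fixed points by contracting measures with rigid stabilizers. The difference is that we contract finitely many translates of a measure at once. This controls the whole subgroup, rather than its intersection with an auxiliary commensurated subgroup. For $F\subseteq X$, we write $G_F$ for the subgroup fixing $F$ pointwise.

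\begin{lem}\label{lem:avoid}
Let $F\subseteq X$ be finite, let $x\in X\setminus F$, and let $P$ be a compact subset of $G_F\setminus G_x$. Every $H\in\SX$ has a $G_F$-conjugate that is disjoint from $P$.
\end{lem}

\begin{proof}
A clopen set has only finitely many translates under $P$ or $P^{-1}$. Take a clopen neighbourhood $\alpha'$ of $x$ that misses the compact set $F\cup Px$, and define the clopen sets
\[
\alpha=\alpha'\setminus P^{-1}\alpha',\qquad \gamma=\alpha\cup P\alpha,\qquad \beta=\gamma\cup P^{-1}\gamma .
\]
Then $x\in\alpha$ and $P\alpha=\gamma\setminus\alpha$. Since $P\subseteq G_F$, the set $\beta$ misses $F$, so $\Rist_G(\gamma)\le\Rist_G(\beta)\le G_F$. Each member of the finite family $\mathcal B=\{\beta\}\cup\{p\beta:p\in P\}$ contains $\gamma$, and is therefore invariant under $\Rist_G(\gamma)$.

Let $\mu\in\Prob(\beta)$ be invariant under $\Stab_H(\beta)$. By Lemma~\ref{lem:push}, after conjugating $H$ and translating $\mu$ by an element of $\Rist_G(\beta)$, we may assume that $m=\mu(\gamma)$ is positive. For $h\in H$ the measure $h\mu$ depends only on the set $h\beta$, so
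\[
M=\{h\mu : h\in H,\ h\beta\in\mathcal B\}
\]
is a finite set of measures on $X$. Lemma~\ref{lem:push}, applied to their sum, gives $g\in\Rist_G(\gamma)$ with $(g\nu)(\gamma\setminus\alpha)<m/2$ for all $\nu\in M$. Since $\mu\in M$ and $(g\mu)(\gamma)=m$, we have $(g\mu)(\alpha)>m/2$.

Suppose that $p=ghg^{-1}$ lies in $P$ for some $h\in H$. Then $h\beta=g^{-1}pg\beta=p\beta$, so $h\mu\in M$. As $p\alpha\subseteq\gamma\setminus\alpha$, we get
\[
m/2>(gh\mu)(p\alpha)=(pg\mu)(p\alpha)=(g\mu)(\alpha)>m/2.
\]
This contradiction shows that $gHg^{-1}\cap P=\varnothing$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SX}]
The set $\SX$ is invariant under conjugation. It is also closed. Indeed, let $H_i\to H$ with $H_i\in\SX$, let $\alpha\in\CC$, and let $\mu_i\in\Prob(\alpha)$ be $\Stab_{H_i}(\alpha)$-invariant. We may assume that $\mu_i\to\mu$. Any $h\in\Stab_H(\alpha)$ is, along a subnet, a limit of elements $h_i\in H_i$. These eventually lie in the open subgroup $\Stab_G(\alpha)$, so $h\mu=\lim h_i\mu_i=\mu$.

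Let $\HH\subseteq\SX$ be the closure of a conjugacy class. We show by induction on $|F|$ that the closed set $\HH_F=\{H\in\HH:H\le G_F\}$ is non-empty for every finite $F\subseteq X$. This is clear for $F=\varnothing$. Assume it for $F$, and let $x\notin F$. For each compact $Q\subseteq G\setminus G_x$, the members of $\HH_F$ that miss the interior of $Q$ form a closed set. This set is non-empty by Lemma~\ref{lem:avoid} with $P=Q\cap G_F$, and it decreases as $Q$ grows. By compactness, some $H\in\HH_F$ misses the interiors of all such $Q$. These interiors cover the open set $G\setminus G_x$, so $H\in\HH_{F\cup\{x\}}$.

By compactness again, some subgroup belongs to all the sets $\HH_F$. It fixes $X$ pointwise, so it is trivial. Thus $\{e\}\in\HH$.
\end{proof}

\section{Neretin groups}\label{sec:Neretin}

For $d,k\ge2$, let $\mathcal T_{d,k}$ be the rooted tree with $k$ children at the root and $d$ children at every other vertex, and let $X$ be its space of ends. A \textbf{ball} of level $n\geq 1$ is the set of ends passing through a given vertex at distance $n$ from the root. The \textbf{Neretin group} $\mathcal N_{d,k}$ consists of the homeomorphisms of $X$ that carry one partition into balls to another, acting on each ball by an isomorphism of rooted subtrees. It is a totally disconnected locally compact group in which $\mathrm{Aut}(\mathcal T_{d,k})$ is a compact open subgroup, and it acts continuously and faithfully on $X$ (see \cite{GL} and \cite[\S4.1]{CLM}).

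\begin{cor}
The group $\mathcal N_{d,k}$ has a metrizable topologically free boundary, and none of its relatively amenable closed subgroups is confined.
\end{cor}

\begin{proof}
Since $\CC$ is countable, $\Phi$ is metrizable. It remains to check the piecewise hypothesis, which was observed in \cite[Lem.~4.1]{CLM}. Let $\alpha\subseteq\beta$ be in $\CC$ and let $\mu\in\Prob(\beta)$. Cut $\beta$ into $N$ balls of the same large level. One of them, say $\gamma$, has measure at most $1/N$, and one of them, say $\gamma'$, lies in $\alpha$. Subdividing either $\gamma$ or $\gamma'$ into $d^N$ balls gives two partitions of $\beta$ of the same size. Choose a bijection from the first to the second that sends the $N-1$ balls outside $\gamma$ to balls inside $\gamma'$. It is realized by an element $g$ of the rigid stabilizer of $\beta$, and $(g\mu)(\alpha)\ge1-1/N$. So the orbit closure of $\mu$ contains every Dirac mass on $\beta$, and Theorems~\ref{thm:main} and~\ref{thm:boundary} apply.
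\end{proof}

The second assertion is \cite[Cor.~1.4]{CLM}. It is the dynamical input for the proof, given there, that $\mathcal N_{d,k}$ is not of type~I.

\end{document}
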